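\documentclass[prl,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{bm}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\id}{\openone}

\begin{document}

\title{Certifying Fair Sampling in the Ekert Protocol when Eve Holds the Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a fair sampling test for the Ekert protocol (E91) that is sound even if the eavesdropper holds the source and all the detectors. The users trust only single-mode linear optics, and choose a random polarization and a random attenuation in some rounds. The test bounds from below the number of coincidences due to single-photon pairs, which are fairly sampled. It yields a key that is secure against general attacks, at any detection efficiency and with no bound on the pulse energy. At visibility $V$ the certified fraction approaches $3V-2$, which is optimal. The key rate equals the Shor--Preskill rate at low noise, and error rates up to $8.6\%$ can be tolerated.
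\end{abstract}
\maketitle

\section{Introduction}

In the Ekert protocol \cite{Ekert,BBM}, Alice and Bob measure entangled photons. They keep the results obtained along a common axis as a key, and use the other correlations to bound what an eavesdropper (Eve) knows. Since most photons are lost, they retain only coincidences. Their conclusions hold if this sample is fair, meaning that its selection does not depend on the settings \cite{Berry,Orsucci}. An unfair selection lets a classical model imitate quantum correlations \cite{Pearle,Gisin}, and bright light has been used to force such a selection on real detectors \cite{Lydersen,Gerhardt}.

Adenier, Watanabe and Khrennikov \cite{AWK} proposed to test fairness while the key is being produced. They replace each detector by a polarimeter and check that the count rate does not depend on its orientation. This exposes one attack on two models of threshold detector, but gives no bound on Eve's information under other attacks.

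One would like to trust the linear optics and assume nothing about the detectors. That was the aim of detector-device-independent key distribution \cite{LimDDI,Gonzalez}, which was broken with multiphoton pulses \cite{Qi,Sajeed}, even when the input is restricted to a single mode \cite{Boaron}. The proofs known to us that tolerate arbitrary loss rely on a source or a detector. They trust the users' sources \cite{MDI}, or a detector that monitors an untrusted source \cite{Zhao,Xu15}, or detectors whose parameters lie in a known range \cite{Nahar}. Device-independent protocols trust none of these, but need a high efficiency, for instance $68.5\%$ in Ref.~\cite{Xu22}.

Here we show that trusted single-mode linear optics is enough. Eve supplies the light, receives whatever leaves the analyzers, and dictates the clicks. We give a test that bounds the number of fairly sampled coincidences under every such attack (Theorem~\ref{th:test}), and derive a finite-size secret key from it (Theorem~\ref{th:key}). The main step is an identity, valid for every detector response, that ties the dependence on polarization to the dependence on attenuation. We begin with the attacks that show why both must be varied.

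\section{A blinding attack on the polarimeter test}

We describe a polarization by a unit vector $\bm x$ on the Poincar\'e sphere, with projector $\Pi_{\bm x}=(\id+\bm x\cdot\bm\sigma)/2$. A pulse of $N$ photons in one spatio-temporal mode is a symmetric state of $N$ qubits. Suppose that a detector receives the polarization $\bm x$ with transmission $t$. The effect (POVM element) for exactly $k$ photons to reach it is
\begin{equation}\label{effect}
P_{N,k}(\bm x,t)=\sum_{|I|=k}\ \bigotimes_{l\in I}t\Pi_{\bm x}\ \bigotimes_{l\notin I}(\id-t\Pi_{\bm x}),
\end{equation}
where $I$ runs over subsets of the $N$ photons. The polarimeters of Ref.~\cite{AWK} vary $t$, while $\bm x$ stays on the few axes of the Ekert protocol.

Consider a detector that works normally on single photons but is blinded by bright light. Its click probability $f(k)$ satisfies $f(0)=0$, $f(1)=\eta_0$, and $f(k)\to0$ as $k\to\infty$. This response lies outside the two monotone models of Ref.~\cite{AWK}. Silencing all but one detector with polarized light is a known technique \cite{Weier,Navas}, and it defeats a whole class of tests.

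\begin{proposition}\label{pr:attack}
Let Bob's detectors have this response. Let the polarizations they receive lie on $m$ fixed axes, with arbitrary and possibly random transmissions. Acting only on the light, and in the limit of bright pulses, Eve can reproduce all the statistics of genuine pairs with efficiency $\eta_0/m$ on Bob's side, while knowing all his outcomes.
\end{proposition}

\begin{proof}
Eve measures Bob's photon along one of the $m$ axes, chosen uniformly, and finds $\bm y$. She sends him one photon polarized along $\bm y$ together with $N$ photons polarized along $-\bm y$. Detectors with $\bm x=\bm y$ see only the first photon and respond as they would to a genuine one.

Take any other detector with $t>0$. The pulse is $\sqrt{N+1}$ times the symmetric projection of $|\bm y\rangle|{-\bm y}\rangle^{\otimes N}$, and the effects (\ref{effect}) commute with that projection. For any fixed $K$, therefore,
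\[
\Pr[k\le K]\le(N+1)\Pr\big[\mathrm{Bin}\big(N,t\tfrac{1-\bm x\cdot\bm y}{2}\big)\le K\big]\to0 .
\]
Such a detector stays silent as $N\to\infty$. A detector with given $\bm x$ can thus click only if Eve chose its axis and found $\bm x$. This happens with $1/m$ times the Born probability, jointly with any outcome of Alice.
\end{proof}

The polarimeter test, the Bell test and the monitoring of double counts are all passed. A continuum of axes without partial attenuation fails too. Eve measures with the POVM $2\Pi_{\bm y}\,d\bm y$, where $d\bm y$ is the uniform probability measure on the sphere. She resends $N$ photons along $\bm y$, and lets a detector click only if it receives all of them. The click probability is $r^N$ with $r=(1+\bm x\cdot\bm y)/2$, so the observed visibility is
\[
\int_0^1(2r-1)r^Ndr\Big/\int_0^1r^Ndr=\frac{N}{N+2}\to1 .
\]

\section{Countermeasure: random polarization and attenuation}

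Both ingredients have been used separately. Lim \emph{et al.} \cite{Lim15} randomize the detector efficiency, under an assumption on the response that was later found to fail \cite{Huang}. Qian \emph{et al.} \cite{Qian} use a two-level attenuator and prove that it exposes a class of intercept-resend attacks. Hegazy \emph{et al.} \cite{Hegazy} use a random polarization to divert faked states to alert detectors. Inferring the single-photon contribution with a variable attenuator is the detector decoy idea of Moroder \emph{et al.} \cite{Moroder}, which needs a known response. We combine the two kinds of randomness so that no model of the response is needed.

In each round, a station admits one spatio-temporal mode with its two polarizations. A polarization controller and a polarizing beamsplitter send orthogonal polarizations to ports $0$ and $1$. Each port has an attenuator, and applies an independent uniform phase that is never disclosed. We assume that these elements act as specified, that no other light enters or leaves, and that the settings are private and random. The filter and the phase randomization are those used for untrusted sources in Refs.~\cite{Zhao,Xu15}, but there is no monitoring detector. Any loss that is independent of polarization and settings can be attributed to Eve.

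Everything beyond the ports belongs to Eve. For each round she gives each user a report: port $0$, port $1$, or no click. She may act jointly on all rounds and delay her reports to the end. Only afterwards do the users compare data over an authenticated channel. A \emph{coincidence} is a round in which both were told of a click.

Each user independently chooses between two kinds of round.

\emph{Ordinary round}, with probability $1-q$. The user draws an axis $\bm a$ from a fixed list with probability $\pi(\bm a)$, and assigns $\pm\bm a$ to the two ports in random order, as in Ref.~\cite{Fung}. There is no attenuation. The outcome is the polarization assigned to the reported port.

\emph{Test round}, with probability $q$. The user blocks one port, chosen uniformly. The other receives a uniformly random polarization $\bm x$ with a transmission $t$ drawn from
\begin{equation}\label{nu}
\nu(dt)=\frac1\Lambda\Big[\delta_1(dt)+\delta_\epsilon(dt)+2\,\frac{dt}{t}\Big],\quad \epsilon\le t\le1 .
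\end{equation}
Here $\delta_1,\delta_\epsilon$ are unit point masses and $\Lambda=2+2\ln(1/\epsilon)$. A polarimeter with one output absorbed can serve as the attenuator.

The test has two versions, $(d,c)=(3,2)$ and $(d,c)=(2,\sqrt2)$, one of which is fixed in advance. Primes denote Bob's variables. A coincidence between two test rounds receives the score
\begin{align}\label{score}
X={}&-s(t)s(t')\sum_{i=1}^d x_ix_i'-c\,\big[t=t'\in\{1,\epsilon\}\big]\nonumber\\
&-(4-d)\,\big[\{t,t'\}=\{1,\epsilon\}\big].
\end{align}
A bracket is $1$ if its condition holds and $0$ otherwise, $s(\epsilon)=-1$, and $s(t)=1$ for $t>\epsilon$. All other rounds have $X=0$. Note that $|X|\le3$.

Fix one axis on each side. Call a coincidence \emph{selected} if both rounds were ordinary with these axes. Let $p$ be the prior probability of these settings and $n_s$ the number of selected coincidences. Define
\begin{gather}
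g=(d-c)(1+\epsilon^2)-8\epsilon,\nonumber\\
\gamma=\frac{4(1-\epsilon)^2}{g},\qquad A=\frac{4\Lambda^2p}{q^2g}.\label{const}
\end{gather}
We require $g>0$, which holds in both versions for $\epsilon\le0.07$. Then $\gamma\ge4$. With $\delta\in(0,1)$ and $0<\lambda\le1/\max(6A,2)$ fixed in advance, the users compute
\begin{equation}\label{W}
W=A\sum X-\lambda\Big(A^2\sum X^2+\gamma^2n_s\Big)-\frac{\ln(1/\delta)}{\lambda}.
\end{equation}

Consider first a genuine source of singlets mixed with white noise, with visibility $V$ and error rate $e=(1-V)/2$. Let $\eta>0$ be the coincidence probability in ordinary rounds, including all losses. For given test settings the coincidence probability is $\eta\,tt'(1-V\bm x\cdot\bm x')/4$. Since $\int s(t)\,t\,\nu(dt)=3(1-\epsilon)/\Lambda$, the mean score per round is
\[
\frac{\eta q^2}{4\Lambda^2}\big[(1-\epsilon)^2dV-c(1+\epsilon^2)-2(4-d)\epsilon\big].
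\]
Over $n$ rounds, with $\lambda\propto n^{-1/2}$, this gives
\begin{equation}\label{w}
W/n_s\to w=1-\gamma\,d\,e/2
\end{equation}
in probability. The limit does not depend on $\eta$, and equals $1$ in the absence of noise.

Now let Eve attack. Let $n_1$ be the number of selected coincidences in which each station received exactly one photon. To count phase errors, imagine that each of these pairs is measured in $\sigma_i\otimes\sigma_i$ instead, with $i\in\{1,2\}$ drawn uniformly. Let $n_{\rm ph}$ be the number of results $+1$, which a singlet never gives.

\begin{theorem}\label{th:test}
Under every attack the single-photon pairs are fairly sampled, in the sense of Lemma~\ref{le:defer} below, and
\begin{equation}\label{main}
\Pr\big[\,n_1-\gamma\,n_{\rm ph}<W\,\big]\le\delta .
\end{equation}
In particular $n_1\ge W$, except with probability $\delta$.
\end{theorem}

The selected axes are arbitrary, so the bound on $n_1$ also applies to each pair of settings in a Bell test.

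\section{Soundness of the test}

We first average the effects (\ref{effect}) over the test settings. On the $N$-photon space let $\bm S=N^{-1}\sum_l\bm\sigma^{(l)}$, with $\bm S=0$ for $N=0$. Put $B(v)=\binom Nk v^k(1-v)^{N-k}$ and
\[
M(t)=\int_0^1B(tr)\,dr,\qquad \alpha=M(1),\quad\beta=M(\epsilon).
\]

\begin{lemma}\label{le:id}
For all $N\ge k\ge0$,
\begin{gather}
\int d\bm x\,P_{N,k}(\bm x,t)=M(t)\,\id,\label{mono}\\
\Lambda\int\nu(dt)\,d\bm x\;s(t)\,\bm x\,P_{N,k}(\bm x,t)=(\alpha-\beta)\,\bm S.\label{dip}
\end{gather}
\end{lemma}

\begin{proof}
The $N$-photon space carries spin $N/2$, and $P_{N,k}$ is covariant under rotations. By Schur's lemma $\int d\bm x\,P_{N,k}$ is a multiple of $\id$. By the Wigner--Eckart theorem $\int d\bm x\,\bm x\,P_{N,k}=D(t)\bm S$ for some scalar $D(t)$.

Evaluate both on the state with all photons polarized along the third axis. There $\langle P_{N,k}\rangle=B(tr)$, where $r=(1+x_3)/2$ is uniform on $[0,1]$. This gives Eq.~(\ref{mono}) and
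\[
D(t)=\int_0^1(2r-1)B(tr)\,dr .
\]
Using $t\,\partial_tB(tr)=r\,\partial_rB(tr)$ and integrating by parts,
\begin{align*}
t\frac{d}{dt}(D-M)&=\int_0^12r(r-1)\,\partial_rB(tr)\,dr\\
&=-\int_0^1(4r-2)B(tr)\,dr=-2D .
\end{align*}
Dividing by $t$ and integrating from $\epsilon$ to $1$ yields
\begin{equation}\label{identity}
D(1)-D(\epsilon)+2\int_\epsilon^1D(t)\frac{dt}{t}=M(1)-M(\epsilon),
\end{equation}
which is Eq.~(\ref{dip}).
\end{proof}

Equation (\ref{identity}) is the reason for the choice (\ref{nu}). It holds for each $N$ and $k$, and hence for any rule by which Eve turns photon numbers into clicks.

We next show that the test measurements can be postponed until Eve has made all her reports. The random phases remove every coherence between different photon numbers $(k_0,k_1)$ at the ports. A station therefore acts as a measurement that hands Eve the classical result $(k_0,k_1)$. Its effects commute with the input photon number $N$, so measuring $N$ first changes nothing. We give each user's round one of three kinds of label:
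\begin{enumerate}
\item[(i)] $N=1$ and the photon leaves through port $j$. The label records only this and $j$.
\item[(ii)] Any other test round. The label records the open port, $N$, and the number $k$ of photons leaving.
\item[(iii)] An ordinary round with $N\ne1$. The label records all settings and photon numbers.
\end{enumerate}
The label determines what Eve receives. Revealing it to her can only help her.

\begin{lemma}\label{le:defer}
In rounds of kinds (i) and (ii), the station can equivalently store the incoming light and measure it after all reports are made. For kind (i), the kind of round and the ordinary axis can be drawn at that later time, independently of the stored state and of Eve. An ordinary round is then a projective measurement along its axis.
\end{lemma}

\begin{proof}
For kind (i) with port $j$, the effects are
\begin{equation}\label{single}
\tfrac12(1-q)\,\pi(\bm a)\,\Pi_{\pm\bm a}\qquad\text{and}\qquad\tfrac12\,q\,\nu(dt)\,d\bm x\;t\,\Pi_{\bm x},
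\end{equation}
for ordinary and test rounds respectively. The sign $\pm$ refers to the polarization assigned to port $j$. For kind (ii) the effects are $\frac12q\,\nu(dt)\,d\bm x\,P_{N,k}(\bm x,t)$.

By Eq.~(\ref{mono}), the effects with a given label add up to $\mu\id$ on the $N$-photon space, for some number $\mu$. The station may thus draw the label with probability $\mu$, emit the corresponding Fock state, and later measure the stored light with the effects divided by $\mu$. The product of the two steps gives the original effects. The delayed measurement commutes with all that Eve does, because she never touches the stored light.

In Eq.~(\ref{single}), the ordinary effects for each $\bm a$ also add up to a multiple of $\id$, and so do the test effects. This proves the remaining claims.
\end{proof}

Eve can still report the wrong port for a single photon. That flips the recorded outcome, but she fixes the flip before the axis and the result exist.

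Now take a pair of test rounds with photon numbers $(N,k)$ and $(N',k')$. Integrate $\Lambda^2X\,P_{N,k}\otimes P_{N',k'}$ over both users' test settings. By Lemma~\ref{le:id}, the result is the operator
\begin{align}\label{O}
O={}&(\alpha-\beta)(\alpha'-\beta')\,C-c\,(\alpha\alpha'+\beta\beta')\nonumber\\
&-(4-d)(\alpha\beta'+\beta\alpha'),
\end{align}
where $C=-\sum_{i\le d}S_i\otimes S_i'$. For two qubits, let
\[
F=\tfrac12\id+\tfrac14(\sigma_1\otimes\sigma_1+\sigma_2\otimes\sigma_2)
\]
be the effect for a phase error.

\begin{lemma}\label{le:op}
If $N=k=N'=k'=1$, then $O\le\frac g4(\id-\gamma F)$. In every other case $O\le0$.
\end{lemma}

\begin{proof}
If either pulse is empty, $C=0$. Otherwise $C$ is an average, over one photon from each side, of $-\sum_{i\le d}\sigma_i\otimes\sigma_i$. Hence $d-4\le C\le d$ in all cases.

Suppose that $N\ge2$ and $N'\ge1$. Then $C$ is also an average of operators $-\sum_{i\le d}J_i\otimes\sigma_i$, where $\bm J$ is the spin, equal to $1$, of two of Alice's photons. For $d=3$ the eigenvalues are $2$ and $-1$. For $d=2$ the operator is $-(J_+\otimes\sigma_-+J_-\otimes\sigma_+)$, with $\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$, and its eigenvalues are $0$ and $\pm\sqrt2$. Exchanging the users if needed, we find
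\begin{equation}\label{clone}
C\le c\qquad\text{unless } N=N'=1 .
\end{equation}
These are the familiar universal and phase-covariant cloning bounds \cite{Buzek,Bruss}.

Write $\Delta=(\alpha-\beta)(\alpha'-\beta')$, and recall that $\alpha,\beta,\alpha',\beta'\ge0$. If $\Delta\le0$, then
\[
\Delta\,C\le(4-d)|\Delta|\le(4-d)(\alpha\beta'+\beta\alpha'),
\]
so $O\le0$. If $\Delta>0$ and $(N,N')\ne(1,1)$, then Eq.~(\ref{clone}) gives $\Delta\,C\le c\,(\alpha\alpha'+\beta\beta')$, and again $O\le0$.

There remains $\Delta>0$ with $N=N'=1$. Here $(\alpha,\beta)=(\frac12,\frac\epsilon2)$ for $k=1$, and $(\alpha,\beta)=(\frac12,1-\frac\epsilon2)$ for $k=0$. So $\Delta>0$ forces $k=k'$. If $k=k'=0$, then
\[
\Delta\,C\le d/4\le c/2\le c\,(\alpha^2+\beta^2),
\]
and $O\le0$. If $k=k'=1$, we use $C\le d-4F$, which is an equality for $d=2$ and follows from it for $d=3$. Then
\begin{align*}
4O&\le(1-\epsilon)^2(d-4F)-c(1+\epsilon^2)-2(4-d)\epsilon\\
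&=g\,(\id-\gamma F).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:test}]
Use Lemma~\ref{le:defer}, and condition on all labels and reports. The set of coincidences is now fixed. Measure the stored light of these rounds one after another, using the phase-error measurement on selected single-photon pairs. For each coincidence put
\[
Y=AX-[\text{selected single-photon pair}]+\gamma\,[\text{phase error}].
\]
Given the earlier results, the light of the current round is in some state, with expectations $\langle\cdot\rangle$.

If a label is of kind (iii), then $Y=0$. If both labels are of kind (i), then Eqs.~(\ref{single}) and (\ref{O}) show that the conditional mean of $Y$ is a positive multiple of
\[
\frac{Aq^2}{\Lambda^2}\langle O\rangle-p\,\langle\id-\gamma F\rangle .
\]
This is at most zero, by Lemma~\ref{le:op} and Eq.~(\ref{const}). In the remaining cases $Y=AX$, and its conditional mean is a positive multiple of $\langle O\rangle\le0$.

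We conclude with a standard supermartingale argument. The choice of $\lambda$ ensures $\lambda Y\ge-\frac12$, and $\exp(y-y^2)\le1+y$ for $y\ge-\frac12$. Each factor $\exp(\lambda Y-\lambda^2Y^2)$ thus has conditional mean at most $1$. By Markov's inequality for their product,
\[
\sum Y\le\lambda\sum Y^2+\frac{\ln(1/\delta)}{\lambda},
\]
except with probability $\delta$. Now $\sum Y=A\sum X-n_1+\gamma n_{\rm ph}$ and $\sum Y^2\le A^2\sum X^2+\gamma^2n_s$, which gives Eq.~(\ref{main}).

The joint distribution of $n_1$ and $W$ does not depend on how the selected pairs are measured. So $n_1\ge W$ also holds in the real protocol, with the same confidence.
\end{proof}

For $d=3$ and $\epsilon\to0$ we have $\gamma\to4$, and the certified fraction (\ref{w}) tends to $3V-2$. No other choice of settings or score can do better.

\begin{proposition}\label{pr:opt}
For $2/3\le V\le1$, there is an attack that reproduces the genuine statistics at visibility $V$ for every linear-optical analyzer, and in which single-photon pairs make up a fraction $3V-2$ of the coincidences.
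\end{proposition}

\begin{proof}
With probability $3V-2$, Eve sends a singlet. Otherwise she sends one photon to Alice and two to Bob, in the maximally mixed state of total spin $\frac12$. Alice's photon and either one of Bob's are then in a rotation-invariant state with $\langle-\bm\sigma\cdot\bm\sigma'\rangle=2$, that is, with visibility $2/3$.

At each station Eve reports port $j$ with probability $\eta_0k_j/N$, where $k_j$ photons leave that port. This amounts to following one photon chosen at random. The statistics are therefore those of single photons with visibility $(3V-2)+\frac23(3-3V)=V$. The coincidence probability is the same for both kinds of pulse.
\end{proof}

In this attack each user's own statistics are independent of $V$. Single photons therefore cannot be certified from one user's data, which is why our score, unlike that of Ref.~\cite{AWK}, combines both records.

\section{Secret key}

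Let both selected axes be the third axis. Alice's outcomes in the selected coincidences form the raw key. She sends Bob $\ell_{\rm EC}$ bits for error correction, where $\ell_{\rm EC}$ is fixed by the announced data. These include a two-universal hash of $\lceil\log_2(1/\delta)\rceil$ bits, and the users abort if Bob's corrected string fails to match it. Define $\xi(b)=1-\log_2(1+2^{-b})$ and, for any $b\ge0$ chosen from the announced data,
\begin{equation}\label{L}
L=\frac b\gamma\,W-\max\Big\{\frac b\gamma-\xi(b),\,0\Big\}\,n_s .
\end{equation}
The users apply a two-universal hash with output length
\begin{equation}\label{ell}
\ell=\big\lfloor L-\ell_{\rm EC}-\log_2(1/\delta)\big\rfloor,
\end{equation}
and abort if $\ell\le0$.

\begin{theorem}\label{th:key}
Under every attack, the users accept different keys with probability at most $\delta$. The joint state of Alice's key and Eve is within trace distance $\frac52\sqrt\delta$ of one in which the key is uniform and independent of Eve, given its length.
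\end{theorem}

The proof follows the phase-error method \cite{SP}, in the form given by Bouman and Fehr \cite{BF}. We use the leftover hash lemma \cite{TSSR,BFS}, which states the following. Suppose a subnormalized classical-quantum state satisfies $\rho_{zE}\le2^{-H}\id\otimes\tau_E$ with ${\rm Tr}\,\tau_E\le1$. Then two-universal hashing of $z$ to $\ell$ bits gives a string within trace distance $\frac122^{(\ell-H)/2}$ of one that is uniform and independent of $E$ and of the hash function.

\begin{proof}
The first claim follows from the verification hash. For the second, let $\omega$ collect all labels, reports, kinds of round and axes, and all results except those of the $n_1$ selected single-photon pairs. Include in $\omega$ the choices $i\in\{1,2\}$ for the imagined phase-error measurement. Give Eve $\omega$ and a purification, so that these pairs and Eve are in a pure state $|\psi\rangle$. Given $\omega$, the raw key is an injective function of Alice's $n_1$ results $z$.

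Let $Q_u$ project onto the pattern $u\in\{0,1\}^{n_1}$ of phase errors. Let $T$ be the set of patterns of weight $|u|\le(n_1-W)/\gamma$, and put $|\phi\rangle=\sum_{u\in T}Q_u|\psi\rangle$. By Theorem~\ref{th:test}, the mean of $\delta_\omega=1-\langle\phi|\phi\rangle$ is at most $\delta$. The trace distance between $|\psi\rangle\langle\psi|$ and $|\phi\rangle\langle\phi|$ is at most $\sqrt{\delta_\omega}$. Moreover,
\[
|T|\le2^{b(n_1-W)/\gamma}\sum_u2^{-b|u|}=2^{b(n_1-W)/\gamma+(1-\xi(b))n_1}.
\]
Since $0\le n_1\le n_s$, this gives $|T|\le2^{n_1-L}$.

By the Cauchy--Schwarz inequality,
\[
|\phi\rangle\langle\phi|\le|T|\sum_{u\in T}Q_u|\psi\rangle\langle\psi|Q_u .
\]
Each $Q_u|\psi\rangle$ is an eigenvector of the chosen $\sigma_i\otimes\sigma_i$ of every pair. That operator flips the corresponding bit of $z$ and does not act on Eve. Hence $z$ is uniform and independent of Eve in each term of the sum. The state derived from $|\phi\rangle$ therefore satisfies
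\[
\rho_{zE}\le|T|\,2^{-n_1}\id\otimes\tau_E\le2^{-L}\id\otimes\tau_E,\qquad{\rm Tr}\,\tau_E\le1 .
\]

Restricting to successful verification only decreases the left side. Disclosing $\ell_{\rm EC}$ bits replaces $L$ by $L-\ell_{\rm EC}$. The leftover hash lemma then gives a distance of at most $\frac12\sqrt\delta$ for $|\phi\rangle$. Returning to $|\psi\rangle$ in both the real and the ideal state adds $2\sqrt{\delta_\omega}$. Averaging over $\omega$, with the concavity of the square root, completes the proof.
\end{proof}

We now evaluate the asymptotic rate $R=\lim\ell/n_s$ for the genuine source of Eq.~(\ref{w}). Error correction costs $h(e)$ per bit, where $h$ is the binary entropy. The function $\xi$ is concave and bounded, with $\xi(0)=0$ and $\xi'(0)=\frac12>1/\gamma$. So $\xi(b)=b/\gamma$ has a unique positive root $b_0$. Taking $b=b_0$ and writing $\kappa=b_0/\gamma$ gives
\begin{equation}\label{R1}
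R=\kappa\,(1-\gamma\,d\,e/2)-h(e).
\end{equation}
If $0<de/2\le1/(1+2^{b_0})$, we may instead take $b=\log_2(2/(de)-1)\ge b_0$. This gives the better rate
\begin{equation}\label{R2}
R=1-h(de/2)-h(e).
\end{equation}
For $e=0$, letting $b\to\infty$ gives $R=1$. In long runs the selected rounds can make up almost all rounds, so the key per emitted pair approaches $\eta R$.

For $d=2$, Eq.~(\ref{R2}) is $1-2h(e)$, the Shor--Preskill rate for trusted single-photon detectors \cite{SP}. With $20$~dB of attenuation ($\epsilon=0.01$) we have $\gamma\approx7.75$ and $\kappa\approx0.993$, and this rate holds for $e\le0.47\%$. The range extends to $0.92\%$ as $\epsilon\to0$.

The version $d=3$ tolerates more noise. For $\epsilon=0.01$ we have $\gamma\approx4.26$ and $\kappa\approx0.903$, and Eq.~(\ref{R1}) is positive up to $e=8.4\%$. As $\epsilon\to0$ it becomes approximately $0.879(1-6e)-h(e)$, which is positive up to $8.6\%$. The Shor--Preskill threshold is $11\%$.

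\section{Conclusion}

Fair sampling in the Ekert protocol can be certified without trusting any source or detector. The test runs during key production, leaves the ordinary rounds unattenuated, and works at any efficiency. It covers thresholds, blinding, dead time and detector memory together, because the proof lets Eve choose every click.

The trust now rests on the optics. We have assumed an ideal single-mode filter and exact distributions of polarization, attenuation and phase, and we have not bounded the effect of deviations from them. Proposition~\ref{pr:attack} shows that the continuum of axes cannot be replaced by a finite set while the pulse energy is unrestricted. The constant $A$ is large, so the test needs long runs. Finally, Proposition~\ref{pr:opt} establishes optimality for the single-photon fraction only, and the best key rate at higher noise remains open.

\end{document}
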